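\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{qn}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bi}{\mathbf i}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sfr}{\mathsf r}

\begin{document}
\title{A Torelli theorem for anticanonical string polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
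Each reduced word of the longest permutation gives a toric degeneration of the full flag variety of $\SL_{n+1}(\mathbb C)$, described by a string polytope. We prove that for the anticanonical weight this polytope is determined by its face lattice: every combinatorial isomorphism between two such polytopes comes from a unimodular affine map. The proof rests on a description of the faces of codimension at most three. It shows that, for every word and every regular weight, the toric variety is smooth in codimension two and has only conifold singularities in codimension three.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bi$ be a reduced word of the longest element in the Weyl group of $\SL_{n+1}(\mathbb C)$, and let $\lambda$ be a dominant integral weight. The \emph{string polytope} $\Delta_\bi(\lambda)$ of Littelmann \cite{Li} and Berenstein--Zelevinsky \cite{BZ} is a rational polytope in $\R^N$, where $N=n(n+1)/2$. Its lattice points label the crystal basis of the irreducible representation of highest weight $\lambda$.

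In algebraic geometry, $\Delta_\bi(\lambda)$ is the moment polytope of a toric degeneration of the flag variety \cite{Cal,AB}. In mirror symmetry, the case of main interest is the anticanonical weight $2\rho$, where $\rho=\varpi_1+\dots+\varpi_n$. The facet normals of $\Delta_\bi(2\rho)$ are the exponents of a candidate mirror Laurent polynomial; see \cite{BCKV,Ru}. For the Gelfand--Cetlin polytope, Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKV} showed that the singular locus of the toric variety consists of conifold strata of codimension three. Their mirror construction starts from this fact.

String polytopes can be compared in two ways. They are \emph{unimodularly equivalent} if an affine automorphism of $\Z^N$ carries one onto the other. They are \emph{combinatorially equivalent} if their face lattices are isomorphic. The first relation preserves the polarized toric variety, while the second forgets the lattice and even the linear structure.

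Cho, Kim, Lee and Park \cite{CKLP} posed the problem of classifying string polytopes under the first relation, and they determined the class of the Gelfand--Cetlin polytope. One consequence of their theorem is that, for a regular weight, this class is recognized by its number of facets. For the other classes, computations have been made in small rank; see \cite{BLMM} and, for related cluster polytopes, \cite{HKL}. This leads to the following question.

\begin{question}
Does the face lattice of a string polytope determine its unimodular equivalence class?
\end{question}

For polytopes in general the answer is no, as the Hirzebruch trapezoids show. Our main theorem gives a positive answer for the anticanonical weight, for all words and in every rank.

\begin{thmx}[Theorem \ref{thm:torelli}]\label{thmA}
Let $\bi$ and $\bi'$ be reduced words of the longest element of $\mathfrak S_{n+1}$, and let $m$ be a positive integer.
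\begin{enumerate}
\item Every isomorphism between the face lattices of $\Delta_\bi(m\rho)$ and $\Delta_{\bi'}(m\rho)$ is induced by a unimodular affine map.
\item More generally, suppose that $\lambda'$ is regular and that $\Delta_{\bi'}(\lambda')$ is combinatorially equivalent to $\Delta_\bi(m\rho)$. Then $\Delta_{\bi'}(\lambda')$ is unimodularly equivalent to $\Delta_\bi(\mu)$, for a weight $\mu$ whose coefficients are a permutation of those of $\lambda'$.
\end{enumerate}
\end{thmx}

Thus the combinatorial and unimodular classifications of anticanonical string polytopes coincide. The proof recovers the defining inequalities from the faces of codimension three and the pairs of disjoint facets. It uses the next result, which extends the conifold property of \cite{BCKV} to all words.

\begin{thmx}[Theorem \ref{thm:conifold}]\label{thmB}
For every $\bi$ and every regular dominant $\lambda$, the toric variety of $\Delta_\bi(\lambda)$ is smooth along all torus orbits of codimension at most two. Along an orbit of codimension three it is either smooth or locally the product of a torus and the conifold $\{xy=zw\}$.
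\end{thmx}

The same method shows that graded string cones are determined by their face lattices (Theorem \ref{thm:cone}). It also shows that all Minkowski summands of an anticanonical string polytope are, up to translation, string polytopes of real weights (Corollary \ref{cor:mink}).

These results fall short of the full classification problem in \cite{CKLP}. We do not list the equivalence classes. We also leave the Question open when neither weight is a multiple of $\rho$.

Our starting point is the description of string cones by Gleizer--Postnikov \cite{GP}, in the chamber variables of \cite{CKLP}. The lattice structure on their paths and the link with cluster potentials are due to Genz--Koshevoy--Schumann \cite{GKS} and Bossinger--Fourier \cite{BF}. We derive the form of this structure that we need. Lemma \ref{lem:vectors} is a variant of the familiar fact that a two-dimensional $0/1$-polytope is a triangle or a parallelogram.

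Section \ref{sec:posets} rewrites the inequalities in terms of $2n$ posets. Theorem \ref{thmB} is proved in Section \ref{sec:codim3}. In Section \ref{sec:squares} we construct the faces needed for the reconstruction, which is carried out in Section \ref{sec:proof}.

\section{Chamber posets}\label{sec:posets}

\subsection{Wiring diagrams and chamber variables}

The wiring diagram of $\bi$ has wires $\ell_1,\dots,\ell_{n+1}$, numbered from left to right at the top. Any two wires cross at exactly one \emph{node}. The lower end of $\ell_k$ is denoted by $L_k$. The nodes cut the wires into \emph{edges}, and the wires cut the diagram into \emph{chambers}.

For a chamber $v$, let $S(v)$ be the set of indices of the wires passing to its left. We say that $v$ lies in \emph{column} $|S(v)|$. Four chambers meet at the node of $\ell_i$ and $\ell_j$, where $i<j$. We call them left, top, bottom and right, and their sets have the form
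\[
S(\sfl)=S,\qquad S(\sft)=S\cup\{i\},\qquad S(\sfb)=S\cup\{j\},\qquad S(\sfr)=S\cup\{i,j\}.
\]
Let $V$ be the set of bounded chambers, so that $|V|=N-n$. For $k\in[n]$, let $B_k$ be the unbounded chamber between $L_{k+1}$ and $L_k$. Its set is $S_k=\{k+1,\dots,n+1\}$.

Fix $k\in[n]$. Orient $\ell_1,\dots,\ell_k$ upward and the other wires downward. A \emph{rigorous path} of type $k$ is a directed path from $L_k$ to $L_{k+1}$ that visits each node at most once and obeys two rules at the node of $\ell_i$ and $\ell_j$, $i<j$:
\begin{itemize}
\item it does not go straight along $\ell_i$ if both wires point upward;
\item it does not go straight along $\ell_j$ if both wires point downward.
\end{itemize}

We use the following form of the results of \cite{GP} and \cite{Li}. A weight $\lambda=\sum\lambda_c\varpi_c$ is called \emph{regular} here if all $\lambda_c>0$.

\begin{theorem}[{\cite[\S4.1 and Proposition 4.6]{CKLP}}]\label{thm:CKLP}
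There are unimodular coordinates on $\R^N$, indexed by $V\cup\{B_1,\dots,B_n\}$, in which $\Delta_\bi(\lambda)$ is defined by the following inequalities.
\begin{enumerate}
\item For each rigorous path, the sum of the coordinates of the chambers that it encloses is nonnegative.
\item For each of these $N$ chambers, the sum of its coordinate and of the coordinates of the chambers below it in its column $c$ is at most $\lambda_c$.
\end{enumerate}
If $\lambda$ is regular, these inequalities correspond bijectively to the facets.
\end{theorem}

We write $u_v$ for the coordinate of $v\in V$ and $b_k$ for that of $B_k$. For $A\subset V$, put $u(A)=\sum_{v\in A}u_v$.

\subsection{Rigorous paths as order ideals}

For $k\in[n]$, define an order $<_k$ on all chambers by imposing the following relations at the node of $\ell_i$ and $\ell_j$, for all $i<j$:
\begin{equation}\label{eq:local}
\begin{array}{ll}
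\sfl<\sft<\sfb<\sfr & \text{if } j\le k,\\[2pt]
\sfr<\sft<\sfb<\sfl & \text{if } k<i,\\[2pt]
\sfb<\sfl<\sft\ \text{ and }\ \sfb<\sfr<\sft & \text{if } i\le k<j.
\end{array}
\end{equation}
Of two chambers sharing an edge, the smaller one lies on the same side of that wire as $B_k$. It is also the chamber on the left of the oriented edge. So the smaller chamber is separated from $B_k$ by fewer wires. In the remaining relation $\sft<\sfb$, the two chambers are separated from $B_k$ by equally many wires, and the smaller one is higher in their column. Hence \eqref{eq:local} generates a partial order, in which $B_k$ is minimal.

\begin{definition}
Let $P_k$ be the set of $v\in V$ such that every chamber $w\le_k v$ is bounded or equal to $B_k$. We order $P_k$ by $\le_k$.

Let $K_k\subset V$ be the set of bounded chambers in the column of $B_k$. A \emph{tail} of $K_k$ is a subset consisting of its $s$ lowest chambers, for some $s\ge0$.
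\end{definition}

The sets $K_k$ partition $V$, whereas the sets $P_k$ may overlap. We shall use the standard fact that any two chambers are joined by a gallery that crosses only the wires separating them, each once \cite[\S4.2]{OM}. Such a gallery ending at $B_k$ is decreasing for $<_k$.

\begin{proposition}\label{prop:ideals}
The sets of chambers enclosed by the rigorous paths of type $k$ are exactly the sets $\{B_k\}\cup I$, where $I$ is an order ideal of $P_k$.
\end{proposition}

\begin{proof}
A directed path has four ways to pass through a node. For each of them we list the chambers on its left.
\begin{itemize}
\item If both wires point upward, we get $\{\sfl\}$, $\{\sfl,\sft\}$, $\{\sfl,\sft,\sfb\}$ and $\{\sfl,\sfb\}$. The last passage is the forbidden one.
\item If both wires point downward, we get the same list with $\sfr$ in place of $\sfl$.
\item In the mixed case we get $\{\sfb\}$, $\{\sfb,\sfl\}$, $\{\sfb,\sfr\}$ and $\{\sfb,\sfl,\sfr\}$, all of which are allowed.
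\end{itemize}
So the allowed passages correspond to the nonempty proper ideals of the four-element posets in \eqref{eq:local}.

The region enclosed by a rigorous path lies on its left, and its only unbounded chamber is $B_k$. By the list above it is an ideal for $<_k$, so it has the stated form.

Conversely, let $R=\{B_k\}\cup I$. Every boundary edge of $R$ has $R$ on its left. At each node the boundary is empty or is one allowed passage. Thus the boundary is a rigorous path, possibly together with some disjoint directed cycles.

There is no directed cycle. If the inside of a cycle were on its left, a gallery as above from an inside chamber to $B_k$ would cross some edge from left to right. That is a step away from $B_k$, which is impossible. If the inside were on the right, we use instead a gallery to the unbounded chamber with set $\{1,\dots,k\}$. This chamber is separated from $B_k$ by every wire, so the gallery crosses edges only from left to right and cannot leave the cycle.
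\end{proof}

Put $m_k=\lambda_{n+1-k}$. By Theorem \ref{thm:CKLP} and Proposition \ref{prop:ideals}, the polytope $\Delta_\bi(\lambda)$ is defined by
\begin{equation}\label{eq:ineq}
f_{k,I}:=b_k+u(I)\ge0,\qquad g_{k,T}:=m_k-b_k-u(T)\ge0.
\end{equation}
Here $k\in[n]$, $I$ runs over the ideals of $P_k$, and $T$ runs over the tails of $K_k$. For regular $\lambda$ we identify a facet with its function in \eqref{eq:ineq}. The linear parts of these functions are the primitive facet normals. They generate $\Z^N$, since each $u_v$ is a difference of two functions $g_{k,T}$.

Treating the $m_k$ as variables, \eqref{eq:ineq} defines the \emph{graded string cone} $\widehat C_\bi\subset\R^{n+N}$. We call $(m_1,\dots,m_n)$ the \emph{weight} of a point of this cone. The slice of weight $\lambda$ is $\Delta_\bi(\lambda)$, and we use this as the definition when $\lambda$ is real. The facets of $\widehat C_\bi$ are again the functions in \eqref{eq:ineq}.

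\begin{example}\label{ex:one}
Let $\bi=(2,1,3,2,3,1)$. The bounded chambers $x,y,z$ have sets $\{3\}$, $\{1,3,4\}$ and $\{1,3\}$. We have $P_1=P_3=\emptyset$, and $P_2=\{x,y,z\}$ with $x<z$ and $y<z$. Also $K_1=\{y\}$, $K_2=\{z\}$ and $K_3=\{x\}$. This gives $1+5+1$ functions $f_{k,I}$ and six functions $g_{k,T}$, as in \cite{CKLP}.
\end{example}

\subsection{Three properties of the posets}

\begin{lemma}\label{lem:covers}
If $v$ covers $w$ in $P_k$ and both lie in one column, then $w$ is directly above $v$ in the diagram.
\end{lemma}

\begin{proof}
The set $P_k\cup\{B_k\}$ is an ideal for $<_k$. So a covering relation of $P_k$ is one of the generating relations in \eqref{eq:local}. Chambers sharing an edge lie in different columns, which leaves only $\sft<\sfb$.
\end{proof}

\begin{lemma}\label{lem:ascent}
If $v\in P_k$, then $k\notin S(v)$ and $k+1\in S(v)$.
\end{lemma}

\begin{proof}
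Suppose that $k\in S(v)$. A decreasing gallery from $v$ to $B_k$ crosses $\ell_k$. So some chamber $w\le_k v$ borders $\ell_k$ on the right in the diagram.

Follow $\ell_k$ down from there. At a node with a wire of smaller index, the chamber on the right changes from $\sfr$ to $\sfb$. At a node with a wire of larger index, it changes from $\sft$ to $\sfr$. Both steps are decreasing by \eqref{eq:local}. We arrive at the chamber to the right of $L_k$, which is unbounded and different from $B_k$. Hence $v\notin P_k$.

If $k+1\notin S(v)$, the same argument applies along the left side of $\ell_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:sides}
Suppose that an ideal $J$ of $P_k$ contains the lowest chamber of $K_k$. Then $J\setminus K_k$ contains two chambers $w,w'$ such that no $P_l$ with $l\ne k$ contains both.
\end{lemma}

\begin{proof}
Consider the node where $\sft$ is the lowest chamber of $K_k$ and $\sfb=B_k$. Its wires satisfy $i\le k<j$, so $\sfl,\sfr<_k\sft$. Hence $\sfl$ and $\sfr$ lie in $J\setminus K_k$.

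Their sets are $S_k\setminus\{j\}$ and $S_k\cup\{i\}$. By Lemma \ref{lem:ascent}, $\sfl\in P_l$ forces $l\in\{k,j\}$, and $\sfr\in P_l$ forces $l\in\{k,i-1\}$. Since $j\neq i-1$, we may take $w=\sfl$ and $w'=\sfr$.
\end{proof}

\section{Faces of codimension at most three}\label{sec:codim3}

Let $\mathcal Y\subset\Z^r\times\Z^V$ be a set of vectors of the form $(e_a,x)$, where $e_a$ is a standard basis vector. We call $a$ the \emph{class} of the vector. We say that $\mathcal Y$ is \emph{thin} if, within each class, each coordinate of $x$ takes values in a set of two consecutive integers.

Up to sign, the facet normals of $\Delta_\bi(\lambda)$ belong to a thin set with $r=n$. The facet normals of $\widehat C_\bi$ form a thin set with $r=2n$, in the coordinates $b_k$, $m_k-b_k$ and $u_v$.

\begin{lemma}\label{lem:vectors}
Let $\mathcal Y$ be thin.
\begin{enumerate}
\item Any linearly independent subset of $\mathcal Y$ with at most three elements generates a saturated sublattice.
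\item Suppose that $\sum_{s=1}^4a_sy_s=0$, where the $y_s\in\mathcal Y$ are distinct and all $a_s\ne0$. Then $|a_1|=|a_2|=|a_3|=|a_4|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each class, subtract one of the given vectors from the others. We obtain vectors $(e_a,*)$ with distinct $a$, together with at most two vectors $(0,z)$. It suffices to show that the $z$'s generate a saturated sublattice.

A single $z$ has entries in $\{0,\pm1\}$, so it is primitive. If there are two, all three vectors were in one class. Each column of the matrix with rows $z_1,z_2$ then lies in $\{0,1\}^2$ or in $\{0,-1\}^2$. A nonzero $2\times2$ minor is therefore $\pm1$.

(2) We first show that, after renumbering, $a_1=-a_2$ and $a_3=-a_4$, with each of these two pairs lying in one class. The coefficients in each class add up to zero. So there are either two classes with two vectors each, and we are done, or a single class.

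In the second case, choose a coordinate that is not constant on the four vectors. It splits them into two nonempty parts, and the coefficients in each part add up to zero. Both parts therefore have two elements, as required.

We now have $a_1(y_1-y_2)=a_3(y_4-y_3)$. Both differences are nonzero and have entries in $\{0,\pm1\}$. Hence $|a_1|=|a_3|$.
\end{proof}

\begin{definition}
A \emph{square} is a face of codimension three that lies in exactly four facets. Two of these facets are \emph{opposite} if no face of codimension two lies in both and contains the square.
\end{definition}

Squares, and their two opposite pairs, are visible in the face lattice.

\begin{theorem}\label{thm:conifold}
Let $Q$ be $\widehat C_\bi$, or $\Delta_\bi(\lambda)$ with $\lambda$ regular. The normal cone of a face of $Q$ of codimension at most three is unimodular, unless the face is a square.

Let $h_1,\dots,h_4$ be the functions \eqref{eq:ineq} of the facets through a square, with $h_1$ opposite to $h_3$. Then
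\begin{equation}\label{eq:square}
h_1+h_3=h_2+h_4,
\end{equation}
and any three of the four normals form a basis of a saturated sublattice.
\end{theorem}

\begin{proof}
Since $Q$ is full-dimensional, its normal cones are pointed. So the normals of the facets through a face remain distinct when we ignore signs. Simplicial normal cones of dimension at most three are unimodular by Lemma \ref{lem:vectors}(1).

Now consider a three-dimensional normal cone with primitive ray generators $\nu_1,\dots,\nu_p$ in cyclic order, where $p\ge4$. For $s\ge4$, some positive combination of $\nu_1,\nu_3$ equals a positive combination of $\nu_2,\nu_s$. By Lemma \ref{lem:vectors}(2), this gives $\nu_1+\nu_3=\nu_2+\nu_s$. Thus $\nu_s$ is independent of $s$, and $p=4$.

The two sides of \eqref{eq:square} have the same linear part and both vanish on the face, so they are equal. The last assertion is Lemma \ref{lem:vectors}(1).
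\end{proof}

A cone generated by a lattice basis $\nu_1,\nu_2,\nu_3$ and by $\nu_1+\nu_3-\nu_2$ is the cone of the conifold. This proves Theorem \ref{thmB}.

\section{Squares and disjoint facets}\label{sec:squares}

We call a regular weight \emph{balanced} if $\max_c\lambda_c<2\min_c\lambda_c$. Positive multiples of $\rho$ are balanced. To save braces, we write $I+v$ for $I\cup\{v\}$ when $v\notin I$.

Put
\[
\alpha_k(u)=-\min_I u(I),\qquad \beta_k(u)=\max_T u(T).
\]
Then \eqref{eq:ineq} says that $\alpha_k(u)\le b_k\le m_k-\beta_k(u)$ for every $k$. To construct a square, it suffices to find a point at which exactly four of the functions \eqref{eq:ineq} vanish and these four have normals of rank three.

\subsection{Squares from one poset}

\begin{lemma}\label{lem:inner}
Let $I$, $I+v$ and $I+w$ be ideals of $P_k$, where $v\ne w$. In $\widehat C_\bi$, and in $\Delta_\bi(\lambda)$ for regular $\lambda$, there is a square with opposite pairs
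\[
\{f_{k,I},\,f_{k,I+v+w}\}\qquad\text{and}\qquad\{f_{k,I+v},\,f_{k,I+w}\}.
\]
\end{lemma}

\begin{proof}
Fix a regular weight. Let $u$ equal $-\varepsilon$ on $I$, zero on $v$ and $w$, and $\varepsilon$ elsewhere, where $\varepsilon>0$ is small. The ideals of $P_k$ that minimize $u$ are exactly the four in the statement. Take $b_k=\alpha_k(u)$, and take $b_l=m_l/2$ for $l\ne k$. Then exactly these four functions vanish. The two pairs have the same sum, which identifies them as the opposite pairs.
\end{proof}

\subsection{Squares from a poset and a column}

We shall use some explicit points of $\widehat C_\bi$. Coordinates that are not mentioned are zero, and membership follows at once from \eqref{eq:ineq}.
\begin{itemize}
\item For $l\in[n]$, the point $z_l$ has $m_l=1$, and the point $z'_l$ has $m_l=b_l=1$.
\item For $w\in K_c$, the point $p_w^+$ has $u_w=1$ and $m_c=1$.
\item For $w\in V$, the point $p_w^-$ has $u_w=-1$, and $m_l=b_l=1$ for every $l$ with $w\in P_l$.
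\end{itemize}
Let $I$ be an ideal of $P_k$ and $T$ a tail of $K_k$, with the same index $k$. Substitution shows that
\begin{equation}\label{eq:vanish}
f_{k,I}=g_{k,T}=0\quad\text{at}\quad
\begin{cases}
z_l & \text{if } l\ne k,\\
p_w^+ & \text{if } w\in T\setminus I,\\
p_w^- & \text{if } w\in I\setminus T.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:mixed}
Let $v\in P_k\cap K_c$, and let $T$ be the set of chambers of $K_c$ below $v$. There is an ideal $I$ of $P_k$ such that $I+v$ is also an ideal and
\[
\{f_{k,I},\,g_{c,T}\},\qquad\{f_{k,I+v},\,g_{c,T+v}\}
\]
are the opposite pairs of a square. This holds in $\widehat C_\bi$, and in $\Delta_\bi(\lambda)$ for balanced $\lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: the graded cone.} Let $u^0$ be $-1$ on the elements covered by $v$ in $P_k$, $1$ on the elements covering $v$, and zero elsewhere. Perturb $u^0$ to a vector $u$ with the following properties:
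\begin{itemize}
\item $u_v=0$, and $\sum_w|u_w-u^0_w|<1/2$;
\item on $K_c$, the vector $u$ is positive below $v$ and negative above $v$;
\item the numbers $u_w$, for $w\ne v$, are linearly independent over $\mathbb Q$.
\end{itemize}
The second condition is compatible with the first by Lemma \ref{lem:covers}.

The tails of $K_c$ that maximize $u$ are $T$ and $T+v$. Next consider the ideals of $P_k$. The ideal generated by $v$ contains all elements covered by $v$ and none that cover $v$. By the first condition, every ideal minimizing $u$ has this property as well. Adding or removing $v$ therefore turns a minimizing ideal into a minimizing ideal. By the third condition there are exactly two of them, say $I$ and $I+v$.

Choose the remaining coordinates so that $b_k=\alpha_k(u)$ and $b_c=m_c-\beta_c(u)$, with all the other bounds on the $b_l$ strict. This gives a point $x^0\in\widehat C_\bi$ at which exactly our four functions vanish. Since
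\[
f_{k,I}+g_{c,T}=f_{k,I+v}+g_{c,T+v},
\]
we obtain the required square of $\widehat C_\bi$. Call it $\Sigma$.

\emph{Step 2: the polytope.} It suffices to find $n$ points of $\Sigma$ whose weights form a basis of $\R^n$ in which $\lambda$ has positive coordinates. Indeed, for small $\varepsilon>0$, the sum of $\varepsilon x^0$ and a suitable positive combination of these points then has weight $\lambda$. Exactly our four functions vanish at this sum.

If $c\ne k$, take $z'_c$ and the points $z_l$ with $l\ne c$.

Now let $c=k$. We take the points $z_l$ with $l\ne k$, and one further point $y\in\Sigma$. We shall arrange that the weight of $y$ has $k$th entry $1$ and all other entries at most $1/2$. This is enough, because $m_l>m_k/2$ for a balanced weight.

If there is some $w\in T\setminus I$, then $y=p_w^+$ works by \eqref{eq:vanish}. Otherwise $T\subset I$. In that case the ideal $I+v$ contains the lowest chamber of $K_k$, which is either $v$ or a member of $T$. Lemma \ref{lem:sides} gives two chambers $w,w'\in I\setminus K_k$. By \eqref{eq:vanish}, the point $y=(p_w^-+p_{w'}^-)/2$ lies in $\Sigma$. Its weight has the required form, since no $P_l$ with $l\neq k$ contains both $w$ and $w'$.
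\end{proof}

\subsection{Disjoint facets}

For every regular weight, the facets $f_{k,\emptyset}$ and $g_{k,\emptyset}$ are parallel, because their sum is the constant $m_k$. We call these the $n$ \emph{basic pairs}.

\begin{proposition}\label{prop:disjoint}
Two facets of $\Delta_\bi(m\rho)$ are disjoint if and only if they form a basic pair.
\end{proposition}

\begin{proof}
After scaling we may assume that $m=1$. Consider the points with $u=0$ and all $b_l\in\{0,1\}$. They show that any two facets meet, except possibly a pair $f_{k,I},g_{k,T}$ with the same index $k$.

For such a pair, suppose that $I$ and $T$ are not both empty. Then $I\ne T$. Indeed, if $I=T\neq\emptyset$, then $I$ contains the lowest chamber of $K_k$, and Lemma \ref{lem:sides} gives $I\not\subset K_k$, a contradiction.

By \eqref{eq:vanish}, both functions therefore vanish at some point $p_w^\pm$. The weight of this point has entries in $\{0,1\}$, and its $k$th entry is $1$. Add $z_l$ for each $l$ at which the entry is zero. The result is a point of $\Delta_\bi(\rho)$ lying on both facets.
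\end{proof}

\begin{example}
For the word of Example \ref{ex:one}, Lemma \ref{lem:inner} gives the square with relation
\[
f_{2,\emptyset}+f_{2,\{x,y\}}=f_{2,\{x\}}+f_{2,\{y\}}.
\]
Proposition \ref{prop:mixed} with $v=z$ gives
\[
f_{2,\{x,y\}}+g_{2,\emptyset}=f_{2,\{x,y,z\}}+g_{2,\{z\}}.
\]
Here $c=k=2$, which is the second case of Step 2. The two chambers supplied by Lemma \ref{lem:sides} are $x$ and $y$.
\end{example}

\section{Proof of Theorem \ref{thmA}}\label{sec:proof}

The squares found above give enough equations to recover \eqref{eq:ineq}.

\begin{proposition}\label{prop:solve}
Let $Q$ be $\widehat C_\bi$, or $\Delta_\bi(\lambda)$ with $\lambda$ balanced. To each facet $F$ of $Q$, assign an element $H(F)$ of an abelian group. Suppose that the two opposite pairs of every square have equal sums. Then there are integer linear combinations $\tilde b_k,\tilde m_k,\tilde u_v$ of the elements $H(F)$ such that
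\begin{equation}\label{eq:solved}
H(f_{k,I})=\tilde b_k+\tilde u(I),\qquad H(g_{k,T})=\tilde m_k-\tilde b_k-\tilde u(T)
\end{equation}
for all $k$, $I$ and $T$.
\end{proposition}

\begin{proof}
Put $\tilde b_k=H(f_{k,\emptyset})$ and $\tilde m_k=H(f_{k,\emptyset})+H(g_{k,\emptyset})$. For $v\in K_c$, let $T$ be the set of chambers of $K_c$ below $v$, and put
\[
\tilde u_v=H(g_{c,T})-H(g_{c,T+v}).
\]
The second formula in \eqref{eq:solved} then holds by telescoping. For the first, it suffices to prove that
\[
H(f_{k,I+v})-H(f_{k,I})=\tilde u_v
\]
whenever $I$ and $I+v$ are ideals of $P_k$.

Every such $I$ contains the ideal $I_0=\{w\in P_k: w<_kv\}$. We can pass from $I_0$ to $I$ through ideals by adding one element at a time, and $v$ can be added at every stage. By Lemma \ref{lem:inner}, the left-hand side does not change at any step. So it is independent of $I$. By Proposition \ref{prop:mixed}, it equals $\tilde u_v$ for at least one $I$.
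\end{proof}

\begin{theorem}\label{thm:torelli}
Let $\lambda'$ be a regular dominant integral weight. Let $\varphi$ be an isomorphism from the face lattice of $\Delta_\bi(m\rho)$ to that of $\Delta_{\bi'}(\lambda')$.

Then there are a weight $\mu$, whose coefficients are a permutation of those of $\lambda'$, and a unimodular affine map $\Psi$ with
\[
\Psi(\Delta_{\bi'}(\lambda'))=\Delta_\bi(\mu).
\]
For each label $F=f_{k,I}$ or $g_{k,T}$, the map $\Psi$ sends the facet $\varphi(F)$ to the facet of $\Delta_\bi(\mu)$ with label $F$. In particular, if $\lambda'=m\rho$, then $\mu=m\rho$ and $\Psi^{-1}$ induces $\varphi$.
\end{theorem}

\begin{proof}
For a facet $F$ of $\Delta_\bi(m\rho)$, let $H(F)$ be the function in \eqref{eq:ineq} that defines the facet $\varphi(F)$ of $\Delta_{\bi'}(\lambda')$. It is an affine function on $\R^N$ with integer coefficients.

The isomorphism $\varphi$ preserves squares and their opposite pairs. So Theorem \ref{thm:conifold}, applied to $\Delta_{\bi'}(\lambda')$, shows that $H$ satisfies the hypothesis of Proposition \ref{prop:solve}. We obtain affine functions $\tilde b_k,\tilde m_k,\tilde u_v$ with integer coefficients that satisfy \eqref{eq:solved}.

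Next we show that each $\tilde m_k$ is constant. The $n$ basic pairs of $\Delta_{\bi'}(\lambda')$ are pairs of disjoint facets, and so are their preimages under $\varphi$. By Proposition \ref{prop:disjoint}, $\Delta_\bi(m\rho)$ has only $n$ disjoint pairs, namely its own basic pairs. Hence $\varphi$ matches the basic pairs of the two polytopes.

It follows that the functions $\tilde m_k=H(f_{k,\emptyset})+H(g_{k,\emptyset})$ are constants, equal in some order to the coefficients of $\lambda'$. Define $\mu$ by $\mu_{n+1-k}=\tilde m_k$.

Let $\Psi\colon\R^N\to\R^N$ be the affine map whose components are the $N$ functions $\tilde b_k$ and $\tilde u_v$. By \eqref{eq:solved}, the defining functions of $\Delta_\bi(\mu)$ pull back under $\Psi$ to the defining functions of $\Delta_{\bi'}(\lambda')$, with the stated matching of labels.

In particular, every facet normal of $\Delta_{\bi'}(\lambda')$ is an integer combination of the rows of the linear part of $\Psi$. These normals generate $\Z^N$. So the linear part lies in $\mathrm{GL}_N(\Z)$, and $\Psi$ maps one polytope onto the other.
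\end{proof}

Taking $m=2$, we obtain the following consequence.

\begin{corollary}
Among the polytopes $\Delta_\bi(2\rho)$, the face lattice determines each of the following:
\begin{enumerate}
\item the polarized toric variety, up to isomorphism;
\item the Laurent polynomial $\sum_Fx^{\nu_F}$, where $\nu_F$ runs over the primitive facet normals, up to a monomial change of variables;
\item whether the polytope is integral.
\end{enumerate}
Moreover, every automorphism of the face lattice of $\Delta_\bi(2\rho)$ is induced by a unimodular affine map.
\end{corollary}

For the graded cone, no information about disjoint facets is needed.

\begin{theorem}\label{thm:cone}
Every isomorphism between the face lattices of $\widehat C_\bi$ and $\widehat C_{\bi'}$ is induced by an element of $\mathrm{GL}_{n+N}(\Z)$.
\end{theorem}

\begin{proof}
Let $H(F)$ be the linear function that defines the image of the facet $F$. By Theorem \ref{thm:conifold} and Proposition \ref{prop:solve}, we obtain $n+N$ integral linear functions $\tilde b_k,\tilde m_k,\tilde u_v$ satisfying \eqref{eq:solved}. They define a linear map that pulls the facet functions of $\widehat C_\bi$ back to those of $\widehat C_{\bi'}$. The latter generate $\Z^{n+N}$, so the map is unimodular.
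\end{proof}

The same equations also control Minkowski decompositions.

\begin{corollary}\label{cor:mink}
If $\lambda$ is balanced, then every Minkowski summand of $\Delta_\bi(\lambda)$ is a translate of $\Delta_\bi(\mu)$ for some real dominant weight $\mu$.
\end{corollary}

\begin{proof}
Let $Q$ be a summand, and put $H(F)=-\min_{x\in Q}\langle\nu_F,x\rangle$. The support function of $Q$ is linear on every normal cone of $\Delta_\bi(\lambda)$. Therefore $Q$ is defined by the inequalities $\langle\nu_F,x\rangle+H(F)\ge0$. For the same reason, \eqref{eq:square} shows that the real numbers $H(F)$ satisfy the hypothesis of Proposition \ref{prop:solve}.

By \eqref{eq:solved}, the translate $Q+(\tilde b,\tilde u)$ is defined by \eqref{eq:ineq} with $m_k=\tilde m_k$. These numbers are nonnegative because $Q$ is not empty.
\end{proof}

Theorem \ref{thm:conifold} and Lemma \ref{lem:inner} hold for all regular weights. The choice of weight enters the proof of Theorem \ref{thm:torelli} only through the case $c=k$ of Proposition \ref{prop:mixed} and through Proposition \ref{prop:disjoint}. We close with the question that this leaves open.

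\begin{qn}
If $\lambda$ and $\lambda'$ are arbitrary regular weights, must combinatorially equivalent string polytopes $\Delta_\bi(\lambda)$ and $\Delta_{\bi'}(\lambda')$ have isomorphic normal fans?
\end{qn}

\end{document}
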